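# Canonical bases and folding through the tropical monoid

Claude

*Autonomous unpublished manuscript*

## Introduction

In [L1] Lusztig showed that the canonical basis $\mathbf B$ of type $A$, $D$ or $E$ has a family of parametrizations by $\mathbf N^N$ with piecewise linear transition maps. In [L4] he treated the other finite types by folding. Let $\sigma$ be a diagram automorphism, the involution of type $A_{2n}$ being allowed, and let $\underline{\mathbf B}$ be the canonical basis of the folded type. The main theorem of [L4] (1.12(b), together with 1.8) gives a canonical bijection $\underline{\mathbf B}\to\mathbf B^\sigma$ which respects divisibility by the generators on both sides, and hence a piecewise linear structure on $\underline{\mathbf B}$. For admissible $\sigma$ the bijection is quoted from [L2, 14.4.9], which rests on perverse sheaves. Type $A_{2n}$ is then compared with type $D_{n+1}$ through two explicit chains of braid moves, of six and twenty-four lines.

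Other approaches are known. Naito and Sagaki [NS] obtain the bijection from the path model; see also [K3]. For admissible $\sigma$, Savage [Sv] uses the Kashiwara–Saito characterization of $B(\infty)$ together with quiver varieties. Shoji and Zhou [SZ1, SZ2], again for admissible $\sigma$, avoid crystals by comparing PBW bases modulo a prime, with calculations in rank two. Hong [H] works with Mirković–Vilonen cycles. Berenstein and Zelevinsky [BZ, Theorem 5.2] express the transition maps as tropicalizations, relying on folding in type $B_2$.

The proof below starts from the monoid of [L3, 9.11], which enters [L4] only as an application. The canonical basis is determined by one commutation rule between a left and a right crystal operator. We show that on the $\sigma$-fixed points of the monoid this rule follows from the associative law (1.8). The same argument serves for every $\sigma$, so it also yields the simply laced parametrization. It needs no sheaves, paths, PBW bases or calculations in type $B_2$ or $G_2$. Beyond the basic properties of crystal bases, the one theorem quoted about them is Kashiwara's embedding theorem, which involves neither folding nor parametrizations.

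The uniqueness statement 1.1(a) is a variant of the characterization of Kashiwara and Saito [KS], in the two-sided spirit of [TW]; we include its proof. That characterization is applied to multisegments in [CT], and crystals are obtained from unipotent groups by tropicalization in [BK]. The facts in 1.3–1.6 are due to Lusztig [L3, L4], and we prove those that concern the monoid. The new step is 1.7–1.8.

Section 2 is not needed for the theorem. It recovers the applications and explicit formulas of [L4], with the two chains of braid moves replaced by completing a square.

## 1. The bijection

**1.1.** All Cartan data $(I,\cdot)$ are of finite type. For $i\in I$ and $\nu\in\mathbf Z[I]$ put $\langle i,\nu\rangle=2(i\cdot\nu)/(i\cdot i)$. We write $n^+=\max(n,0)$.

Consider a set $X$ with a weight map $X\to\mathbf N[I]$, $x\mapsto|x|$, and with injective maps $f_i,f_i^*:X\to X$ $(i\in I)$, each of which adds $i$ to the weight. Put
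$$l_i(x)=\max\{n;\ x\in f_i^nX\},\qquad r_i(x)=\max\{n;\ x\in (f_i^*)^nX\},$$
$$\kappa_i(x)=l_i(x)+r_i(x)-\langle i,|x|\rangle .$$
Define $e_i^*(f_i^*x)=x$, and $e_i^*x=0$ if $r_i(x)=0$. Here $0$ is an extra symbol, sent to $0$ by all maps. We call $X$ a *Leibniz set* if the following hold.

(i) There is exactly one element $o$ of weight zero. Every other element lies in some $f_iX$ and in some $f_j^*X$.

(ii) For $x\in X$ and $i,j\in I$,
$$e_j^*f_ix=\begin{cases}x&\text{if } i=j\text{ and }\kappa_i(x)=0,\\ f_ie_j^*x&\text{otherwise.}\end{cases}$$

We show:

(a) *If $X,X'$ are Leibniz sets, there is a unique map $\phi:X\to X'$ which sends $o$ to $o$ and commutes with all $f_i$. It is a bijection, commutes with all $f_i^*$, and preserves weights, $l_i$ and $r_i$.*

Uniqueness follows from (i). Call the sum of the coefficients of $|x|$ the height of $x$. Suppose that $\phi$ has been defined as a weight preserving bijection between the elements of height $\le n$, commuting with $f_i,f_i^*$ in that range. Then it preserves $l_i,r_i,\kappa_i$ and commutes with $e_j^*$. So for $x$ of height $n$, (ii) gives
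$$e_j^*f_i\phi(x)=\phi(e_j^*f_ix).$$
By (i), an element $y\neq o$ is determined by the family $(e_j^*y)_{j\in I}$. Hence, for $x,x'$ of height $n$, we have $f_ix=f_kx'$ if and only if $f_i\phi(x)=f_k\phi(x')$. By (i) again, $f_ix\mapsto f_i\phi(x)$ is a bijection between the elements of height $n+1$. The extended map commutes with each $e_j^*$, hence with each $f_j^*$. This proves (a) by induction.

**1.2.** Let $\mathfrak f$ be the positive part of the enveloping algebra of type $(I,\cdot)$, with generators $\theta_i$. Let $\mathbf B$ be its canonical basis, obtained from the quantum one at $v=1$. We identify $\mathbf B$ with the crystal $B(\infty)$ ([K1], [GL], [L2, Part III]). Let $f_i$ be Kashiwara's operators and $f_i^*$ their conjugates under the antiautomorphism fixing all $\theta_i$.

These maps are injective, and 1.1(i) holds with $o=1$. Moreover $l_i(b)$ and $r_i(b)$ are the largest $n$ such that $b\in\theta_i^n\mathfrak f$ and $b\in\mathfrak f\theta_i^n$, respectively ([K1, Theorem 7], [L2, 14.3.2]).

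Kashiwara's theorem [K2, Theorem 2.2.1] says that $(f_j^*)^cy\mapsto y\otimes b_j(-c)$, where $r_j(y)=0$, is a strict embedding of crystals $B(\infty)\to B(\infty)\otimes B_j$. Written out with the tensor product rule, it gives the following.

(a) *Let $b=(f_j^*)^cy$ with $r_j(y)=0$, and put $q=l_j(y)-\langle j,|y|\rangle$. Then $l_j(b)=\max(l_j(y),\,c+\langle j,|y|\rangle)$. If $i=j$ and $c\ge q$, then $f_ib=f_j^*b$. In all other cases $r_j(f_iy)=0$ and $f_ib=(f_j^*)^cf_iy$.*

Thus $\kappa_j(b)=(q-c)^+$, and the first case of 1.1(ii) follows. In the second case, both sides are $0$ if $c=0$, and both are $(f_j^*)^{c-1}f_iy$ if $c>0$. Hence:

(b) *$\mathbf B$ is a Leibniz set.*

**1.3.** From now on $(I,\cdot)$ is simply laced, with Weyl group $W$, simple reflections $s_i$ and longest element $w_0$. Let $M$ be the monoid with generators $\xi_i^a$ $(i\in I,\ a\in\mathbf N)$ and relations

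(i) $\xi_i^a\xi_i^b=\xi_i^{\min(a,b)}$;

(ii) $\xi_i^a\xi_j^b=\xi_j^b\xi_i^a$ if $i\cdot j=0$;

(iii) $\xi_i^a\xi_j^b\xi_i^c=\xi_j^{b+c-m}\xi_i^m\xi_j^{a+b-m}$, where $m=\min(a,c)$, if $i\cdot j=-1$.

The superscripts are labels, not powers. The substitution in (iii) is an involution of $\mathbf N^3$.

For a reduced word $(i_1,\dots,i_n)$ of $w\in W$, let $M_w$ be the set of products $\xi_{i_1}^{c_1}\cdots\xi_{i_n}^{c_n}$. It depends only on $w$, since any two reduced words are connected by braid moves. We show:

(a) *The sets $M_w$ are disjoint, and for each reduced word of $w$ the map $\mathbf N^n\to M_w$ is bijective.*

Let $G$ be the split simply connected group of type $(I,\cdot)$ over $\mathbf R(t)$. Let $x_i(a)=\exp(aE_i)$ be its simple root subgroups and $B^-$ the opposite Borel subgroup. Let $K\subset\mathbf R(t)$ consist of the functions which are positive for small $t>0$. On $K$, the order at $t=0$ turns sums into minima and products into sums.

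The subsets $\{x_i(a);\ a\in K,\ \operatorname{ord}a=c\}$ of $G$, multiplied as subsets, satisfy the relations imposed on the $\xi_i^c$. Indeed, (ii) is clear and (iii) follows from the $SL_3$ identity
$$x_i(a)x_j(b)x_i(c)=x_j\Big(\frac{bc}{a+c}\Big)\,x_i(a+c)\,x_j\Big(\frac{ab}{a+c}\Big).$$
For (i), note that any $h\in K$ of order $\min(a,b)$ is the sum of $ht^a/(t^a+t^b)$ and $ht^b/(t^a+t^b)$.

So it is enough to see that $x_{i_1}(a_1)\cdots x_{i_n}(a_n)$, with all $a_k\ne0$, determines $w$ and, given the reduced word, determines the $a_k$. This product lies in $B^-wB^-$, which determines $w$. After left multiplication by $x_{i_1}(-a)$ it leaves this double coset exactly when $a=a_1$. This determines $a_1$, and (a) follows by induction on $n$.

**1.4.** For $u=\xi_{i_1}^{c_1}\cdots\xi_{i_n}^{c_n}\in M_w$, written along a reduced word, put
$$|u|=\sum_kc_k\,s_{i_1}\cdots s_{i_{k-1}}(i_k)\in\mathbf N[I].$$
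This does not depend on the word, since both sides of 1.3(iii) give $(a+b)i+(b+c)j$. If $u\in M_w$, $u'\in M_{w'}$ and the lengths of $w,w'$ add, then

(a) $|uu'|=|u|+w|u'|$.

**1.5.** Let $\sigma$ be an automorphism of $(I,\cdot)$ and $\underline I$ its set of orbits. As in [L4], assume that $(I,\cdot)$ is irreducible or that no orbit contains adjacent vertices. Then an orbit $\eta$ either consists of mutually orthogonal vertices, and we put $\delta_\eta=1$, or is a pair of adjacent vertices, and we put $\delta_\eta=2$.

Put $\alpha_\eta=\delta_\eta\sum_{i\in\eta}i$ and $\delta=\max_\eta\delta_\eta$. The folded Cartan datum $(\underline I,\circ)$ is given by $\eta\circ\zeta=\delta^{-1}\alpha_\eta\cdot\alpha_\zeta$. We embed $\mathbf Z[\underline I]$ in $\mathbf Z[I]$ by $\eta\mapsto\alpha_\eta$. Every Cartan matrix of finite type arises in this way.

Let $w_\eta$ be the longest element of the group generated by $\{s_i;\ i\in\eta\}$. It acts on $\mathbf Z[\underline I]$ as the reflection in $\alpha_\eta$. We use the classical facts [St, §1] that $W^\sigma$ is the Weyl group of $(\underline I,\circ)$, with simple reflections $w_\eta$ and longest element $w_0$, and that along a reduced word of $W^\sigma$ the lengths in $W$ add.

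Define an involution $\eta\mapsto\bar\eta$ of $\underline I$ by $w_0\alpha_{\bar\eta}=-\alpha_\eta$. Then $w_\eta w_0=w_0w_{\bar\eta}$.

**1.6.** Let $\sigma$ act on $M$ by $\xi_i^a\mapsto\xi_{\sigma(i)}^a$. Put
$$\xi_\eta^a=\prod_{i\in\eta}\xi_i^a\quad(\delta_\eta=1),\qquad \xi_\eta^a=\xi_i^a\xi_j^a\xi_i^a=\xi_j^a\xi_i^a\xi_j^a\quad(\delta_\eta=2,\ \eta=\{i,j\}).$$
Then $|\xi_\eta^a|=a\alpha_\eta$. We show:

(a) *For a reduced word $(\eta_1,\dots,\eta_n)$ of $w\in W^\sigma$, the map $c\mapsto\xi_{\eta_1}^{c_1}\cdots\xi_{\eta_n}^{c_n}$ is a bijection $\mathbf N^n\to M_w^\sigma$.*

By 1.3(a), multiplication $M_{w_{\eta_1}}\times\dots\times M_{w_{\eta_n}}\to M_w$ is a $\sigma$-equivariant bijection. So we may assume $w=w_\eta$. If $\delta_\eta=1$, then $\sigma$ permutes the coordinates transitively. If $\delta_\eta=2$, then $\xi_i^a\xi_j^b\xi_i^c$ is fixed exactly when $(a,b,c)$ is fixed by the substitution in 1.3(iii), that is, when $a=b=c$. This proves (a).

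For each $i\in\eta$, the element $\xi_\eta^a$ can be written so as to begin with $\xi_i^a$, and also so as to end with it. It therefore absorbs $\xi_i^b$ on either side when $b\ge a$. Hence

(b) $\xi_\eta^a\xi_\eta^b=\xi_\eta^{\min(a,b)}$.

**1.7.** Put $\mathcal B=M_{w_0}$. The bijections 1.6(a) onto $\mathcal B^\sigma$ will be called charts. By 1.4(a), in any chart the weight is the linear combination of the positive roots of $(\underline I,\circ)$ with the coordinates as coefficients.

Fix $\eta$. By 1.6(a), each $b\in\mathcal B^\sigma$ has unique expressions
$$b=\xi_\eta^au=u'\xi_{\bar\eta}^c,\qquad u,u'\in M^\sigma_{w_\eta w_0}.$$
Define
$$f_\eta b=\xi_\eta^{a+1}u,\qquad f_\eta^*b=u'\xi_{\bar\eta}^{c+1}.$$
These maps are injective. Both add $\alpha_\eta$ to the weight, since $w_\eta w_0\alpha_{\bar\eta}=\alpha_\eta$. We have $l_\eta(b)=a$ and $r_\eta(b)=c$. By 1.6(b), for any $n\in\mathbf N$,

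(a) $b=f_\eta^{(l_\eta(b)-n)^+}(\xi_\eta^nb)$ and $b=(f_\eta^*)^{(r_\eta(b)-n)^+}(b\,\xi_{\bar\eta}^n)$.

We verify 1.1(i) for $\mathcal B^\sigma$. There is exactly one element $o$ of weight zero, and its coordinates vanish in every chart. By (a) it absorbs every $\xi_\eta^n$ on either side, so $ob=bo=o$ for all $b\in\mathcal B^\sigma$. Suppose that $l_\eta(b)=0$ for all $\eta$. Then $\xi_\eta^0b=b$ for all $\eta$. As $o$ is a product of elements $\xi_\eta^0$, we get $b=ob=o$. The same argument applies on the right.

**1.8.** We verify 1.1(ii) for $e_\zeta^*f_\eta$ on $\mathcal B^\sigma$.

Assume first that $\zeta\ne\eta$. The root $w_\eta w_0\alpha_{\bar\zeta}=-w_\eta\alpha_\zeta$ is negative, so some reduced word of $w_0$ begins with $\eta$ and ends with $\bar\zeta$. In its chart, $f_\eta$ and $e_\zeta^*$ act on different coordinates. Hence they commute.

Assume next that $\zeta=\eta$. We drop the index $\eta$ and write $\bar\xi^c$ for $\xi_{\bar\eta}^c$. Fix $u\in M^\sigma_{w_\eta w_0}$, and put $m=\langle\eta,|u|\rangle$ and $p=l(u\bar\xi^0)$. Let $b=\xi^au$. By 1.4(a),
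$$|b|=|u|+(a-m)\alpha,\qquad |u\bar\xi^0|=|u|.$$
Using 1.7(a), take the weights of the two sides of
$$(\xi^au)\bar\xi^0=\xi^a(u\bar\xi^0).$$
We get $a-m-r(b)=-(p-a)^+$. Since $l(b)=a$ and $\langle\eta,|b|\rangle=2a-m$, this gives
$$r(b)=\max(a,p)-m,\qquad\kappa(b)=(p-a)^+.$$
Here $m,p$ do not depend on $a$. So $r(fb)=r(b)+1$ if $\kappa(b)=0$, and $r(fb)=r(b)$ otherwise.

If $r(fb)=0$, then $\kappa(b)\ne0$ and $e^*fb=0=fe^*b$, as required. Otherwise put $c=r(fb)-1$. By 1.7(a) we have $e^*fb=(fb)\bar\xi^c$ and $\xi^a(fb)=b$. Associativity gives $\xi^a(e^*fb)=b\bar\xi^c$. So, by 1.7(a),
$$e^*fb=f^k(b\bar\xi^c)\quad\text{for some }k\ge0.$$
The left side has weight $|b|$.

- If $\kappa(b)=0$, then $c=r(b)$. So $b\bar\xi^c=b$ and $k=0$.
- If $\kappa(b)\neq0$, then $c=r(b)-1$. So $b\bar\xi^c=e^*b$ and $k=1$.

This is 1.1(ii). We have proved:

(a) *$\mathcal B^\sigma$ is a Leibniz set for $(\underline I,\circ)$.*

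**1.9.** Let $\mathbf B$ and $\underline{\mathbf B}$ be the canonical bases attached to $(I,\cdot)$ and $(\underline I,\circ)$. The automorphism $\theta_i\mapsto\theta_{\sigma(i)}$ permutes $\mathbf B$.

**Theorem.** (a) *There is a unique bijection $\underline\beta:\underline{\mathbf B}\to\mathcal B^\sigma$ which sends $1$ to $o$ and commutes with all $f_\eta$. It preserves weights, $l_\eta$ and $r_\eta$, and commutes with all $f_\eta^*$.*

(b) *There is a canonical bijection $\gamma:\underline{\mathbf B}\to\mathbf B^\sigma$ such that $l_i\gamma=l_\eta$ and $r_i\gamma=r_\eta$ for all $\eta\in\underline I$ and $i\in\eta$.*

(c) *Through $\underline\beta$, each reduced word of $w_0$ in $W^\sigma$ parametrizes $\underline{\mathbf B}$ by $\mathbf N^{\underline N}$, where $\underline N$ is its length. The transition maps are restrictions of the simply laced ones, and are built from addition, subtraction and $\min$. A braid move changes only the coordinates at the places involved.*

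Part (a) follows from 1.1(a), 1.2(b) and 1.8(a).

Taking $\sigma=1$ in (a) gives a bijection $\beta:\mathbf B\to\mathcal B$. On both $\mathbf B$ and $\mathcal B$ we have $\sigma f_i=f_{\sigma(i)}\sigma$, so $\sigma^{-1}\beta\sigma=\beta$ by uniqueness. Thus $\gamma=\beta^{-1}\underline\beta$ is a bijection onto $\mathbf B^\sigma$, and it involves no choices. On $\mathcal B^\sigma$ we have $l_i=l_\eta$ and $r_i=r_\eta$ for $i\in\eta$, because any $\xi_\zeta^a$ can be made to begin or end with $\xi_j^a$ for each $j\in\zeta$. This proves (b).

To pass from one chart to another, expand each $\xi_\eta^a$ as in 1.6, apply relations 1.3(ii) and 1.3(iii), and keep one coordinate from each block. The last assertion of (c) follows from 1.6(a) for the longest element of a rank two parabolic subgroup of $W^\sigma$. The theorem is proved. $\square$

By (c), $\mathcal B^\sigma$ is the set of pairs consisting of a reduced word and its coordinates, modulo braid moves. This is the set $\underline{\mathcal B}$ of [L4, 1.8]. The last-coordinate function called $\rho_\eta$ there is our $r_{\bar\eta}$.

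## 2. Complements

**2.1.** By 1.6(a),(b), the set $\mathcal B^\sigma$ is closed under multiplication. So $\underline\beta$ gives $\underline{\mathbf B}$ an associative product. For an integer $e\ge1$, the substitution $\xi_i^a\mapsto\xi_i^{ea}$ respects the relations in 1.3 and commutes with $\sigma$. It therefore induces an endomorphism of $\underline{\mathbf B}$. This recovers the product and the "Frobenius" maps of [L4, §2].

**2.2.** Let $K$ now be any subgroup of the multiplicative group of a field which is closed under addition, and take $G$ over that field. Put $E_\eta=\delta_\eta\sum_{i\in\eta}E_i$ and $x_\eta(a)=\exp(aE_\eta)$. Then $x_\eta(a)$ is $\prod_{i\in\eta}x_i(a)$ if $\delta_\eta=1$, and $x_i(a)x_j(2a)x_i(a)$ if $\delta_\eta=2$.

The fixed points of the substitution in the $SL_3$ identity of 1.3 are the triples $(a,2a,a)$. So the proof of 1.6(a) applies to products with parameters in $K$, with $x_\eta$ in place of $\xi_\eta$. This defines transition maps over $K$. For the $K$ of 1.3, applying $\operatorname{ord}$ gives the piecewise linear transition maps, over $\mathbf Z$ or $\mathbf N$. We show (compare [L4, 1.9–1.11]):

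(a) *The involutions of types $A_{2n}$ and $D_{n+1}$ give the same transition maps. Hence their fixed point sets are in canonical bijection.*

Number the orbits $1,\dots,n$ along the folded diagram, with $n$ the middle pair in $A_{2n}$ and the exchanged pair in $D_{n+1}$. In both cases a braid move of length two swaps two parameters, and one of length three is given by the $SL_3$ identity.

For the move of length four, let $Y$ and $Z$ be the elements $E_\eta$ for the orbits $n$ and $n-1$. In both cases $(\operatorname{ad}Z)^2Y=0=(\operatorname{ad}Y)^3Z$, since no root has the required coefficients. These are the Serre relations of type $B_2$. They present a four-dimensional Lie algebra, realized by $Y=d/dz$ and $Z=z^2$. In its unipotent group, $e^{dY}e^{g(z)}=e^{g(z+d)}e^{dY}$ for polynomials $g$ of degree $\le2$. So
$$e^{dY}e^{cZ}e^{bY}e^{aZ}=e^{d'Z}e^{c'Y}e^{b'Z}e^{a'Y}$$
holds as soon as $b+d=a'+c'$ and
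$$c(z+d)^2+a(z+b+d)^2=d'z^2+b'(z+c')^2.$$
The left side is $(a+c)z^2+2Pz+Q$, where $P=cd+a(b+d)$ and $Q=cd^2+a(b+d)^2$. Completing the square gives
$$d'=ab^2c/Q,\qquad c'=Q/P,\qquad b'=P^2/Q,\qquad a'=bcd/P.$$
This proves (a). These are the formulas computed in [L4, 1.9].

**2.3.** We show that the charts of 1.9 are the parametrizations of $\underline{\mathbf B}$ by PBW bases. By Saito [Sa], the latter have the following properties, for a reduced word $(\eta_1,\dots,\eta_{\underline N})$ with $\eta_1=\eta$.

(i) The operator $f_\eta$ adds $1$ to the first coordinate.

(ii) If $b$ has coordinates $(0,c_2,\dots,c_{\underline N})$, then the element $b'$ with coordinates $(c_2,\dots,c_{\underline N},0)$ for the word $(\eta_2,\dots,\eta_{\underline N},\bar\eta)$ equals $f_\eta^k(e_\eta^*)^{r_\eta(b)}b$. Here $k$ is determined by $|b'|=w_\eta|b|$.

These properties determine all the coordinates recursively. Our charts satisfy (i) by definition. In (ii) we have $b=\xi_\eta^0u$ and $b'=u\xi_{\bar\eta}^0$, so that $\xi_\eta^0b'=b\,\xi_{\bar\eta}^0$. Then (ii) follows from 1.7(a) and 1.4(a).

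In particular, the PBW transition maps of types $B_2$ and $G_2$ are restrictions of those of types $A_3$ and $D_4$.
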